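\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Realising dendriform algebras]{Realising dendriform algebras by Rota-Baxter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzezi\'nski proved that Rota-Baxter systems on a non-degenerate algebra correspond to dendriform structures of a special form. This correspondence is extended to arbitrary dendriform algebras: after one free generator is adjoined, every dendriform algebra is of the special form over a unital algebra. Rota-Baxter operators, of whatever weight, never achieve this. In finite dimension it is shown that, over any field and for every $n\geq 6$, there is an $n$-dimensional dendriform algebra which embeds in no Rota-Baxter system of dimension less than $2n$. This bound is optimal. The extent to which non-degeneracy can be dropped from Brzezi\'nski's theorem is determined, and recognising the dendriform algebras that come from Rota-Baxter systems is shown to be NP-hard.
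\end{abstract}
\maketitle

\section{Introduction}
This paper is prompted by the question of how much of the theory of dendriform algebras \cite{Lod} is captured by the Rota-Baxter systems of \cite{Brz}.

Recall from \cite[Section~5]{Lod} that bilinear operations $\prec,\succ$ make a vector space $D$ into a {\em dendriform algebra} if, for all $a,b,c\in D$,
\begin{subequations}\label{dend}
\begin{gather}
(a\prec b)\prec c=a\prec(b*c),\label{dend.1}\\
a\succ(b\prec c)=(a\succ b)\prec c,\label{dend.2}\\
a\succ(b\succ c)=(a*b)\succ c,\label{dend.3}
\end{gather}
\end{subequations}
where $a*b=a\prec b+a\succ b$. The product $*$ is then associative. A {\em Rota-Baxter system} $(A,R,S)$ is an associative algebra $A$ with linear operators $R,S$ such that
\begin{equation}\label{RB}
R(a)R(b)=R\bigl(R(a)b+aS(b)\bigr),\qquad S(a)S(b)=S\bigl(R(a)b+aS(b)\bigr).
\end{equation}
The case $S=R+\lambda\,\id$ is that of a Rota-Baxter operator of weight $\lambda$. If $S=\sigma\circ R$ for an algebra endomorphism $\sigma$, as happens for the Jackson integral, then $R$ is called a {\em $\sigma$-twisted Rota-Baxter operator} \cite[Section~4]{Brz}. Extending an observation of Aguiar \cite{Agu}, Brzezi\'nski proved in \cite[Proposition~2.5]{Brz} that a Rota-Baxter system induces the dendriform operations
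\begin{equation}\label{form}
a\succ b=R(a)b,\qquad a\prec b=aS(b).
\end{equation}
He also proved a converse: if $A$ is {\em non-degenerate}, meaning that its left and right annihilators vanish, and the operations \eqref{form} are dendriform, then $(A,R,S)$ is a Rota-Baxter system. This converse carries two restrictions, the special form \eqref{form} and non-degeneracy.

For general dendriform algebras the closest earlier results are the following. Bai, Guo and Ni \cite{BGN} observe that not every dendriform algebra is induced by a Rota-Baxter operator of weight zero. They show that every one is induced by an $\mathcal O$-operator, whose domain is a bimodule rather than the algebra itself; see also \cite{Uch}, and \cite{Das} for the version with two operators. Embeddings into Rota-Baxter algebras were obtained by Ebrahimi-Fard and Guo \cite{EG} for free dendriform algebras, by Chen and Mo \cite{CM} in characteristic zero, and by Gubarev and Kolesnikov \cite{GK} in general. The last construction embeds an algebra of dimension $n$ in one of dimension $2n$. Universal envelopes are described in \cite{Gub}.

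In this article we deal with both restrictions. In Section~\ref{sec.free} we prove that, for {\em every} dendriform algebra $D$, the algebra $D\langle t\rangle$ obtained by adjoining one free generator is induced by a Rota-Baxter system on the same vector space, with $t$ as the identity (Theorem~\ref{thm.free}). In contrast to the embedding theorems, no further elements are added and no relations are imposed. The analogous statement for Rota-Baxter operators fails for every $D$ and every weight. In Section~\ref{sec.deg} we characterise the algebras for which Brzezi\'nski's converse holds, both in its literal form and, stably, when $R$ and $S$ may be corrected (Theorem~\ref{thm.deg}). In Section~\ref{sec.fin} we determine how large a Rota-Baxter system must be in order to contain a given dendriform algebra of dimension $n\geq6$: the worst case is exactly $2n$ (Theorem~\ref{thm.dim}). Thus the construction of \cite{GK} is optimal even when two operators are allowed. Finally, we show that deciding whether any enlargement is needed is NP-hard (Proposition~\ref{prop.NP}).

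Throughout, $\KK$ is an arbitrary field. An algebra means an associative $\KK$-algebra, and neither algebras nor their maps are assumed to be unital. We write $B^+=\KK1\oplus B$ for $B$ with an identity adjoined, and $\eps:B^+\to\KK$ for the algebra map with kernel $B$. For a $B$-bimodule $M$, the algebra $B\ltimes M$ is $B\oplus M$ with $M^2=0$. Module actions are denoted by a dot.

\section{Realisable dendriform algebras and free generators}\label{sec.free}
In this section we express the existence of a Rota-Baxter system in terms of bimodules and apply this to free products.

\begin{definition}
A dendriform algebra is {\em realisable} if its underlying vector space carries a Rota-Baxter system which induces its operations by \eqref{form}.
\end{definition}

For a dendriform algebra $D$, write $D_*$ for the algebra $(D,*)$. Equations \eqref{dend} say that $D$ is a $D_*$-bimodule, with left action $\succ$ and right action $\prec$. We shall use two standard constructions. First, let $M$ be a bimodule over an algebra $B$ and $\delta:B\to M$ a bijective derivation. Then
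\begin{equation}\label{cocycle}
a\succ b=\delta^{-1}(a\cdot\delta(b)),\qquad a\prec b=\delta^{-1}(\delta(a)\cdot b)
\end{equation}
define a dendriform algebra whose associative algebra is $B$ and whose bimodule is isomorphic to $M$; cf.\ \cite{BGN,Uch}. Second, if $G$ is a dendriform algebra and $M$ is a $G_*$-bimodule, then $G\oplus M$ is a dendriform algebra with
\begin{equation}\label{ext}
(g,m)\succ(g',m')=(g\succ g',\,g\cdot m'),\quad (g,m)\prec(g',m')=(g\prec g',\,m\cdot g').
\end{equation}

Given algebra maps $R,S:B\to A$, let ${}_RA_S$ denote $A$ with the $B$-bimodule structure $b\cdot a=R(b)a$, $a\cdot b=aS(b)$.

\begin{lemma}\label{lem.bimod}
A dendriform algebra $D$ is realisable if and only if there are an algebra $A$ and algebra maps $R,S:D_*\to A$ such that $D\cong{}_RA_S$ as bimodules. If $D$ is a dendriform subalgebra of a Rota-Baxter system $(A,R,S)$, then $R,S$ restrict to algebra maps $D_*\to A$, and $D$ is a sub-bimodule of ${}_RA_S$.
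\end{lemma}
\begin{proof}
Identify $A$ with $D$ by a linear isomorphism. This is a bimodule map precisely when \eqref{form} holds, and then \eqref{RB} says that $R$ and $S$ are algebra maps $D_*\to A$. The second statement follows by restriction.
\end{proof}

Let $D\langle t\rangle$ be the free product (coproduct) of $D$ and the free dendriform algebra on one generator $t$. It contains $D$ as a retract, by $t\mapsto0$.

\begin{lemma}\label{lem.free}
Put $B=D\langle t\rangle_*$ and
$$
E=B^+\ot B^+,\qquad N=B^+\ot_{D_*^+}D\ot_{D_*^+}B^+,
$$
with $B$ acting on the outer factors. Then
$$
\mu:E\oplus N\to D\langle t\rangle,\qquad a\ot b\mapsto a\cdot t\cdot b,\quad a\ot d\ot b\mapsto a\cdot d\cdot b,
$$
is an isomorphism of $B$-bimodules.
\end{lemma}
\begin{proof}
The image of $\mu$ is a sub-bimodule, hence a dendriform subalgebra. It contains $D$ and $t$, so $\mu$ is onto. Form the dendriform algebra \eqref{ext} with $G=D\langle t\rangle$ and $M=E\oplus N$. The map $d\mapsto(d,1\ot d\ot1)$ is a dendriform morphism $D\to G\oplus M$. Extend it to $G$ by $t\mapsto(t,1\ot1)$. The extension has the form $g\mapsto(g,\pi(g))$, and $\pi$ is a bimodule map by \eqref{ext}. Since $\pi\circ\mu$ fixes the generators $1\ot1$ and $1\ot d\ot 1$ of $M$, it is the identity.
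\end{proof}

\begin{theorem}\label{thm.free}
Let $D$ be any dendriform algebra.
\begin{enumerate}
\item $D\langle t\rangle$ is realisable, functorially in $D$, by a Rota-Baxter system $(A,R,S)$ in which $A$ is unital with identity $t$. Moreover, $S=\sigma\circ R$ for a unital algebra endomorphism $\sigma$ of $A$.
\item $D\langle t\rangle$ is not realisable by any system with $S=R+\lambda\,\id$, $\lambda\in\KK$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $D\langle t\rangle$ with $E\oplus N$ by Lemma~\ref{lem.free}, so that $t=1\ot1$.

(1) Give $E$ the tensor product algebra structure. The algebra maps $\id\ot\eps$ and $\eps\ot\id$ from $E$ to $B^+$ make $N$ into a unital $E$-bimodule:
$$
(a\ot b)n=\eps(b)\,a\cdot n,\qquad n(a\ot b)=\eps(a)\,n\cdot b .
$$
Let $A=E\ltimes N$, and define algebra maps $R,S:B\to A$ by $R(b)=b\ot1$ and $S(b)=1\ot b$. On both $E$ and $N$, left multiplication by $R(b)$ is the left action of $b$, and right multiplication by $S(b)$ is its right action. Hence Lemma~\ref{lem.bimod} applies. For $\sigma$ take the projection $A\to E$ followed by the flip of $E$. All these constructions are natural in $D$.

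(2) Suppose that such a system exists and put $r=R(t)$. The product $R(t)S(t)$ equals both $r\prec t$ and $t\succ S(t)$, so
\begin{equation}\label{comm}
r\prec t-t\succ r=\lambda\,t\succ t .
\end{equation}
We first show that $t\succ-$ is injective. Define $\theta:B^+\to B^+$ to be zero on $\KK1$ and on $N$, and $\eps\ot\id$ on $E$. For $a,b\in B$ we have $\theta(a\succ b)=0$ and $\theta(a\prec b)=\theta(a)*b$. Also $\theta(D)=0$ and $\theta(t)=1$. Therefore $\theta$ is right $D_*^+$-linear, and $\theta(t*b)=b$ for all $b\in B^+$. Applying $\theta$ to the leftmost tensor factor of $E\oplus N$ gives a left inverse of $t\succ-$.

Now grade $E\oplus N$ by the degree in $t$ of the leftmost factor. The map $-\prec t$ preserves this degree and $t\succ-$ raises it by one. Suppose that $r\neq0$, with top component of degree $k$. The degree $k+1$ part of \eqref{comm} forces $k=0$ and $r=-\lambda t$. Then \eqref{comm} reads $\lambda\,t\prec t=0$. Since $t\prec t=1\ot t\neq0$, we get $\lambda=0$, contrary to $r\ne0$. Thus $r=0$. But then $t\succ t=R(t)t=0$, which contradicts the injectivity of $t\succ-$.
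\end{proof}

In particular, every free dendriform algebra on a non-empty set is induced by a twisted Rota-Baxter operator on a unital algebra, but by no Rota-Baxter operator of any weight.

\section{Degenerate algebras}\label{sec.deg}
In this section the associative product is fixed, and we examine the role of non-degeneracy. For an algebra $A$, consider the two-sided ideals
$$
\ell(A)=\{z\in A\mid zA=0\},\qquad r(A)=\{z\in A\mid Az=0\}.
$$
The operations \eqref{form} determine $R$ only modulo $\ell(A)$ and $S$ only modulo $r(A)$. This leads to two versions of the converse.

\begin{theorem}\label{thm.deg}
Let $A$ be an algebra.
\begin{enumerate}
\item Every pair $R,S$ for which \eqref{form} is dendriform satisfies \eqref{RB} if and only if $A$ is non-degenerate or $A^2=0$.
\item The following are equivalent:
\begin{enumerate}
\item each of $\ell(A)$ and $r(A)$ has a vector space complement which is a subalgebra;
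\item for every unital algebra $C$, including $C=0$, every dendriform structure of the form \eqref{form} on $A\times C$ is induced by a Rota-Baxter system on the algebra $A\times C$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to the opposite algebra and exchanging $R$ with $S$ interchanges the two annihilators, so we give the arguments for $\ell(A)$ and $R$.

(1) The non-degenerate case is \cite[Proposition~2.5]{Brz}, and \eqref{RB} is trivial if $A^2=0$. Suppose that $0\neq z\in\ell(A)$, and let $\phi$ be a functional with $\phi(A^2)\neq0$. For $R(a)=\phi(a)z$ and $S=\id$ we get the dendriform operations $a\succ b=0$, $a\prec b=ab$. Here $R(a)R(b)=0$, whereas $R(a*b)=\phi(ab)z$ is not always zero.

(2) Condition (a) passes from $A$ to $A\times C$, so in deriving (b) we may take $C=0$. The projection $P$ along $\ell(A)$ onto a complementary subalgebra is an algebra map. By \eqref{dend.3}, $R(a)R(b)-R(a*b)\in\ell(A)$. Hence $P\circ R$ is an algebra map $(A,*)\to A$, and it defines the same operation $\succ$ as $R$. Correcting $S$ in the same way gives (b).

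Conversely, put $\bar A=A/\ell(A)$ and $C=\bar A^+\oplus\bar A\zeta\subset\bar A^+[\zeta]/(\zeta^2)$. Both $A$ and $C$ are left $\bar A$-modules. The map $\kappa:A\times C\to\bar A$ which takes the coefficient of $\zeta$ is left $\bar A$-linear. Consequently,
$$
g\succ h=\kappa(g)\cdot h,\qquad g\prec h=0
$$
is a dendriform structure on $A\times C$. It has the form \eqref{form}, with $S=0$ and $R(g)=(s(\kappa(g)),\kappa(g))$ for any linear section $s:\bar A\to A$. Suppose that it is induced by a Rota-Baxter system $(A\times C,R',S')$. For $a\in\bar A$, let $s'(a)$ be the $A$-component of $R'(a\zeta)$. Since $a\zeta*b\zeta=ab\zeta$, the map $s'$ is multiplicative. Since $s'(a)$ acts on $A$ as $a$ does, $s'$ is a section of $A\to\bar A$. Its image is the required complement.
\end{proof}

For instance, (a) holds for any algebra with a left identity $e$, since then $r(A)=0$ and $A=Ae\oplus\ell(A)$. For a general algebra even a change of the associative product does not help.

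\begin{example}\label{ex.nil}
Let $V$ be a vector space of dimension at least two with a non-degenerate bilinear form. Let $A=V\oplus\KK w$, where $vv'=\langle v,v'\rangle w$ and $wA=Aw=0$. The operators $R=\id$, $S=-\id$ give a dendriform algebra of the form \eqref{form} in which $*$ is zero. It is not realisable. Indeed, the first operator $R'$ of a realising system would satisfy $a\succ R'(b)=R'(a*b)=0$ for all $a,b$, and so would take values in $\KK w$. On the other hand, $R'$ would be injective on $V$, because $v\succ-$ determines $v$.
\end{example}

\section{Finite-dimensional dendriform algebras}\label{sec.fin}
This section has two parts. The first determines the dimension needed for an embedding in a Rota-Baxter system, and the second concerns the recognition of realisable algebras.

\subsection{The optimal dimension}
Let $\nu(n)$ be the least number such that every $n$-dimensional dendriform algebra over $\KK$ embeds in a realisable one of dimension at most $\nu(n)$. The map $(b,d)\mapsto(d,0)$ is a Rota-Baxter operator of weight zero on $D_*\ltimes D$, and $d\mapsto(0,d)$ is a dendriform embedding \cite{GK}. Hence $\nu(n)\leq2n$.

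\begin{theorem}\label{thm.dim}
Over every field, $\nu(n)=2n$ for all $n\geq6$.
\end{theorem}

The bound is attained by the following algebras.

\begin{example}\label{ex.main}
Let $C$ be the unital algebra with generators $x,y,v_1,\dots,v_{n-6}$, in which
$$
xy=y^2=x^3=yx^2=0
$$
and all words of length two involving some $v_i$ vanish. Denote its identity by $p$ and its maximal ideal by $\mm$. A basis of $C$ and the dual basis of $N=C^*$ are, respectively,
$$
p,\ x,\ y,\ x^2,\ yx,\ v_i\qquad\mbox{and}\qquad w,\ X,\ Y,\ Z,\ T,\ V_i .
$$
Let $\tau$ be the automorphism of $C$ which fixes $x,y$ and sends $v_i$ to $-v_i$. Make $N$ a $C$-bimodule by $(a\cdot f)(c)=f(ca)$ and $(f\cdot a)(c)=f(\tau(a)c)$. The non-zero actions of the generators on the basis are
\begin{equation}\label{table}
\begin{gathered}
x\cdot Z=X,\qquad x\cdot T=Y,\qquad x\cdot X=y\cdot Y=v_i\cdot V_i=w,\\
Z\cdot x=T\cdot y=X,\qquad X\cdot x=Y\cdot y=w,\qquad V_i\cdot v_i=-w.
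\end{gathered}
\end{equation}
There is a derivation $\delta:\mm\to N$ with
$$
\delta(x)=T,\qquad\delta(y)=-Z,\qquad\delta(v_i)=V_i.
$$
Indeed, the Leibniz rule gives $\delta(x^2)=Y$ and $\delta(yx)=-X$. On the relations it gives $\delta(xy)=-X+X$, $\delta(yx^2)=w-w$ and $\delta(v_i^2)=w-w$, while for the remaining relations every term is zero.

Now let $B=C\oplus\KK q$ be the algebra with $pq=q$ and $\mm q=qB=0$. Let $D=N\oplus\KK u$ be the $B$-bimodule extending $N$ by
$$
C\cdot u=0,\quad q\cdot u=w,\quad q\cdot N=0,\qquad u\cdot p=u,\quad u\cdot\mm=0,\quad D\cdot q=0 .
$$
Extend $\delta$ by $\delta(p)=u$ and $\delta(q)=-w$. The Leibniz rule for $qp=0$ reads $q\cdot u-w\cdot p=0$, and it is immediate for the other products involving $p$ or $q$. Thus $\delta:B\to D$ is a bijective derivation, and \eqref{cocycle} defines a dendriform algebra of dimension $n$.
\end{example}

We keep this notation, and put
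$$
I=\spn\{y,x^2,yx,v_1,\dots,v_{n-6},q\},\quad P=\spn\{x^2,yx\},\quad L=\spn\{X,w\}.
$$
Thus $B=\KK p\oplus\KK x\oplus I$, and
\begin{equation}\label{zero}
(\KK x+I)I=0,\qquad P(\KK x+I)=0 .
\end{equation}

\begin{lemma}\label{lem.facts}
In Example~\ref{ex.main} the following hold.
\begin{enumerate}
\item The left $B$-module $D$ is faithful, and each of its non-zero submodules contains $w$.
\item $I\cdot D=D\cdot P=\KK w$ and $D\cdot\mm=L$.
\item A left ideal of $B$ which is not contained in $I$ contains $P$.
\item Every endomorphism of the left $B$-module $D$ has the form $d\mapsto d\cdot c$ for a unique $c\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left $C$-module $N=C^*$ is faithful, with socle $\KK w$. Together with $C\cdot u=0$, $q\cdot N=0$ and $q\cdot u=w$, this gives (1). Statement (2) is read off from \eqref{table}. For (3), let $b\in\alpha p+\beta x+I$. If $\alpha\neq0$, then $Pb=P$. If $\alpha=0$, then $xb=\beta x^2$ and $yb=\beta yx$.

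For (4), an endomorphism of $D$ preserves the image $N$ and the kernel $\KK u$ of the action of $p$. Its restriction to $N$ is dual to an endomorphism of the right $C$-module $C$, so it is the right action of a unique $c\in C$. Both the endomorphism and $c$ act on $u$ by the scalar by which they act on $w=q\cdot u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dim}]
By Lemma~\ref{lem.bimod}, it suffices to rule out an algebra $A$ with $\dim A\leq 2n-1$ and algebra maps $R,S:B\to A$ such that $D$ is a sub-bimodule of ${}_RA_S$. Suppose that these exist. We write products in $A$ by juxtaposition, so that $R(b)d=b\cdot d$ and $dS(b)=d\cdot b$. Right multiplications in $A$ are left $B$-linear.

\smallskip
{\em Step 1: a decomposition of $A$.} By Lemma~\ref{lem.facts}(1), $R$ is injective. Hence the left submodule $R(B)\cap D$ is non-zero, and $w=R(j)$ for some $j\in B$. As $\KK j$ is a left ideal, $j\in I$ by Lemma~\ref{lem.facts}(3). Since $0\neq j\cdot D\subseteq\KK w$, there is $z\in D$ with $wz=j\cdot z=w$.

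Write the minimal polynomial of $z$ in $A^+$ as $\xi^kg(\xi)$ with $g(0)\neq0$. Then $k\geq1$, and $g(1)=0$ because $wz=w$. Evaluate at $z$ a polynomial congruent to $0$ modulo $\xi^k$ and to $1$ modulo $g$. The result is an idempotent $e\in A$ with
$$
we=w,\qquad R(I)e\subseteq\KK w;
$$
the inclusion holds because $R(I)z=I\cdot z\subseteq\KK w$.

By Lemma~\ref{lem.facts}(1), the map $d\mapsto de$ is injective on $D$, so $\dim Ae\geq n$. The left ideal $\{b\in B\mid R(b)(1-e)=0\}$ meets $I$ in $\KK j$, so it equals $\KK j$ by Lemma~\ref{lem.facts}(3). Thus $\dim A(1-e)\geq n-1$. Both inequalities must be equalities, and we obtain isomorphisms of left $B$-modules
\begin{equation}\label{iso}
D\to Ae,\quad d\mapsto de,\qquad\quad B/\KK j\to A(1-e),\quad b\mapsto R(b)(1-e).
\end{equation}

\smallskip
{\em Step 2: the components in $A(1-e)$.} From now on $a$ denotes either $x$ or $y$. By \eqref{iso}, there are a left $B$-linear map $\psi:N\to B/\KK j$ and elements $b_a\in B$ such that
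$$
f(1-e)=R(\psi(f))(1-e),\qquad S(a)(1-e)=R(b_a)(1-e).
$$
Note that $\psi(w)=0$. We claim that the coefficient of $p$ vanishes in each $\psi(f)$ and in each $b_a$.

Choose $c\in P\setminus\KK j$. If $\alpha$ is this coefficient in $\psi(f)$, then \eqref{zero} gives $\alpha c=c\,\psi(f)=\psi(c\cdot f)=0$ in $B/\KK j$, so $\alpha=0$. If $\alpha$ is this coefficient in $b_a$, then, as $R(c)Ae=(c\cdot D)e\subseteq\KK w$,
$$
R(c)S(a)=R(c)S(a)e+\alpha R(c)(1-e)\in\alpha R(c)+\KK w .
$$
Since $wS(a)=0$ and $S(a)^3=0$, it follows that $\alpha^3R(c)\in\KK w$. Again $\alpha=0$, and the claim is proved. Thus $b_a\in\KK x+I$, and there is a functional $\gamma$ on $N$ with $\psi(f)\equiv\gamma(f)x$ modulo $I$.

\smallskip
{\em Step 3: the right action.} Right multiplication by $h\in eAe$ is an endomorphism of the left $B$-module $Ae\cong D$. By Lemma~\ref{lem.facts}(4), there is an algebra map $eAe\to C$, $h\mapsto\bar h$, such that $dh=(d\cdot\bar h)e$ for all $d\in D$. Let $d_0\in D$ satisfy $d_0e=e$. Then
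\begin{equation}\label{corner}
h=d_0h=(d_0\cdot\bar h)e,\qquad\mbox{for all $h\in eAe$.}
\end{equation}
Put $h_a=eS(a)e$, and define $m_a\in D$ by $m_ae=(1-e)S(a)e$. From $wh_a=0$ we get $\bar h_a\in\mm$, and from $w(1-e)=0$ we get $j\cdot m_a=0$. For $f\in N$,
$$
(f\cdot a)e=fh_a+f(1-e)S(a)e=\bigl(f\cdot\bar h_a+\psi(f)\cdot m_a\bigr)e .
$$
Since $I\cdot D=\KK w$, this yields
\begin{equation}\label{key}
f\cdot a\equiv f\cdot\bar h_a+\gamma(f)\,x\cdot m_a\pmod{\KK w}.
\end{equation}

\smallskip
{\em Step 4: the case $\gamma=0$.} Apply \eqref{key} to $f=Z$ and $f=T$. By \eqref{table}, $a-\bar h_a$ lies in the span of $P$ and the $v_i$, which $\mm$ annihilates on both sides. Hence $\bar h_x\bar h_x=x^2$ and $\bar h_y\bar h_x=yx$, so $h_xh_x$ and $h_yh_x$ are linearly independent. But \eqref{corner} places both of them in $(D\cdot P)e=\KK w$, a contradiction.

\smallskip
{\em Step 5: the case $\gamma\neq0$.} In $B/\KK j$ we have $\gamma(f)yx=y\psi(f)=\psi(y\cdot f)=0$ for all $f\in N$. Therefore $\KK j=\KK yx$, and $j\cdot m_x=0$ says that the coefficient of $T$ in $m_x$ is zero. By \eqref{table}, $(\KK x+I)\cdot m_x\subseteq L$. Consequently,
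$$
S(ax)e=S(a)eh_x+S(a)(1-e)S(x)e\in(D\cdot\bar h_x)e+(b_a\cdot m_x)e\subseteq Le .
$$
Left multiplication by $Z$ sends the pair $S(x^2)e$, $S(yx)e$ to $w,0$, and left multiplication by $T$ sends it to $0,w$. So this pair is a basis of the two-dimensional space $Le$. As $fS(ax)e=(f\cdot ax)e\in\KK w$, we conclude that $fLe\subseteq\KK w$ for all $f\in N$.

By \eqref{corner}, $h_a\in(D\cdot\mm)e=Le$. Hence $f\cdot\bar h_a\in\KK w$, and \eqref{key} becomes
$$
f\cdot a\equiv\gamma(f)\,x\cdot m_a\pmod{\KK w}.
$$
Choose a non-zero $f=\alpha Z+\beta T$ with $\gamma(f)=0$. Then $f\cdot x=\alpha X$ and $f\cdot y=\beta X$ both lie in $\KK w$, which is impossible.
\end{proof}

\begin{remark}\label{rem.small}
For $2\leq n\leq5$ we do not determine $\nu(n)$. Example~\ref{ex.nil} gives $\nu(3)\geq4$. For $n=2,4,5$ one has $\nu(n)\geq2n-1$. To see this, omit $x,y$ from Example~\ref{ex.main} and take $n-2$ generators $v_i$. The left module $D$ is still faithful, with socle $\KK w$, so it is enough to show that the left ideal $J=R^{-1}(D)$ has dimension at most one. It embeds in $p\cdot D=N$, which settles $n=2$. For $n\geq4$, it meets $\mm+\KK q$ in at most a line. An element of $J$ outside $\mm+\KK q$ would force $\mm\subseteq J$, which is impossible as $\dim\mm\geq2$.

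Together with Example~\ref{ex.nil}, this gives non-realisable dendriform algebras in every dimension $n\geq2$. In particular, the generator $t$ cannot be omitted from Theorem~\ref{thm.free}.
\end{remark}

\subsection{Recognising realisable algebras}
One might hope to replace the special form \eqref{form} by an easily checked condition on $\prec$ and $\succ$ alone. The next result is an obstacle to this. We use the fact that the following problem is NP-hard: given positive integers $a_1,\dots,a_l\leq c$, written in unary, decide whether the $a_i$ can be split into groups each of sum $c$. It contains the strongly NP-complete problem {\sc 3-Partition} \cite[Section~4.2]{GJ}.

\begin{proposition}\label{prop.NP}
Over any field, it is NP-hard to decide whether a dendriform algebra given by structure constants in $\{0,1\}$ is realisable. Over a finite field the problem is NP-complete.
\end{proposition}
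\begin{proof}
Over a finite field a realising system is a certificate, so only hardness needs proof. Given an instance of the problem above, multiply all its numbers by $3$, and then append $c$ further items equal to $c-1$. Continue to denote the items by $a_i$. An appended item must be alone in any group of sum at most $c$. So the original instance is solvable if and only if
\begin{itemize}
\item[($\dagger$)] for some $k$, the items can be split into $k$ groups of sum at most $c$, with $g:=kc-\sum_ia_i\leq c$.
\end{itemize}

Take vector spaces $U_i$ and $V$ of dimensions $a_i$ and $c$, and put
$$
Q=\End(V)\times\prod_i\End(U_i).
$$
View $Q$ as a dendriform algebra in which $\succ$ is the product and $\prec$ is zero. Let $D=Q\oplus\bigoplus_i\Hom(U_i,V)$ be the dendriform algebra \eqref{ext}. In the basis of matrix units its structure constants are $0$ or $1$, and they can be listed in polynomial time.

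The algebra $D_*$ contains $Q$, and acts on $D$ through its projection onto $Q$. By Lemma~\ref{lem.bimod}, $D$ is therefore realisable if and only if $D\cong{}_RA_S$ as $Q$-bimodules, for some algebra maps $R,S:Q\to A$. Let $O$ be the one-dimensional $Q$-module with zero action. All $Q$-bimodules are semisimple, and the decomposition of $D$ into simple ones is
\begin{equation}\label{simple}
D\cong\Hom(O,V)^{c}\oplus\bigoplus_i\Hom(O,U_i)^{a_i}\oplus\bigoplus_i\Hom(U_i,V).
\end{equation}

Assume ($\dagger$). For the $s$-th group, identify the vector space $V$ with the direct sum of the corresponding $U_i$ and some copies of $O$. This gives an algebra map $S_s:Q\to\End(V)$, and $g$ copies of $O$ are used altogether. Let
$$
A=\bigl(\End(V)^k\ltimes V^{c-g}\bigr)\times\prod_i\End(U_i),
$$
where the first copy of $\End(V)$ acts naturally on the left of $V^{c-g}$, and all other actions on $V^{c-g}$ are zero. Let $R$ embed $\End(V)$ diagonally in $\End(V)^k$ and be the identity on each $\End(U_i)$. Let $S=(S_1,\dots,S_k)$, with values in $\End(V)^k$. Then ${}_RA_S$ has the decomposition \eqref{simple}.

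Conversely, suppose that $D\cong{}_RA_S$. By extending scalars we may assume that $\KK$ is algebraically closed. The composition factors of the $A^+$-bimodule $A$ have the form $\Hom(W',W)$, where $W,W'$ are simple $A^+$-modules. They include $\End(W)$ for each $W$ on which $A$ acts non-trivially. Write $W_R$ and $W_S$ for the restrictions of $W$ along $R$ and $S$. By semisimplicity, $D$ is the direct sum of the restrictions $\Hom(W'_S,W_R)$ of all the composition factors.

It follows from \eqref{simple} that each $U_i$ occurs in some $W_S$. For such a $W$, the action of $A$ is non-trivial, so $\Hom(W_S,W_R)$ is one of these summands. In \eqref{simple} there is just one summand of the form $\Hom(U_i,-)$, and none of the form $\Hom(V,-)$. Hence $W$ is determined by $i$, $W_R\cong V$, the module $U_i$ occurs in $W_S$ once, and $V$ does not occur in $W_S$. These modules $W$ thus split the items into groups of sum at most $c$, the remainder of each $W_S$ consisting of copies of $O$. Each such copy contributes a summand $\Hom(O,V)$ to $D$, so there are at most $c$ of them in total. This is ($\dagger$).
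\end{proof}

\section{Conclusions}
Up to one free generator, every dendriform algebra falls under the correspondence of \cite[Proposition~2.5]{Brz}, and twisted Rota-Baxter operators on unital algebras already suffice for this. Within finite dimensions the worst-case cost of a realisation is exactly a doubling of the dimension, from dimension six onwards. The exact values of $\nu(n)$ for $2\leq n\leq5$ are left open. It would also be interesting to know whether realisability of finite-dimensional dendriform algebras is decidable over $\mathbb Q$.

\begin{thebibliography}{99}
\bibitem{Agu} M.\ Aguiar, {\em Pre-Poisson algebras}, Lett.\ Math.\ Phys.\ {\bf 54} (2000), 263--277.
\bibitem{BGN} C.\ Bai, L.\ Guo \& X.\ Ni, {\em $\mathcal O$-operators on associative algebras and dendriform algebras}, arXiv:1003.2432.
\bibitem{Brz} T.\ Brzezi\'nski, {\em Rota-Baxter systems, dendriform algebras and covariant bialgebras}, J.\ Algebra {\bf 460} (2016), 1--25; arXiv:1503.05073.
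\bibitem{CM} Y.\ Chen \& Q.\ Mo, {\em Embedding dendriform dialgebra into its universal enveloping Rota-Baxter algebra}, arXiv:1005.2717.
\bibitem{Das} A.\ Das, {\em Generalized Rota-Baxter systems}, arXiv:2007.13652.
\bibitem{EG} K.\ Ebrahimi-Fard \& L.\ Guo, {\em Rota-Baxter algebras and dendriform algebras}, J.\ Pure Appl.\ Algebra {\bf 212} (2008), 320--339.
\bibitem{GJ} M.R.\ Garey \& D.S.\ Johnson, {\em Computers and Intractability}, W.H.\ Freeman, San Francisco, 1979.
\bibitem{Gub} V.\ Gubarev, {\em Universal enveloping Rota-Baxter algebras of preassociative and postassociative algebras}, arXiv:1708.00168.
\bibitem{GK} V.Yu.\ Gubarev \& P.S.\ Kolesnikov, {\em On embedding of dendriform algebras into Rota-Baxter algebras}, arXiv:1107.6021.
\bibitem{Lod} J.-L.\ Loday, {\em Dialgebras}, [in:] {\em Dialgebras and Related Operads}, Lecture Notes in Math.\ {\bf 1763}, Springer, Berlin, 2001, pp.\ 7--66.
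\bibitem{Uch} K.\ Uchino, {\em Quantum analogy of Poisson geometry, related dendriform algebras and Rota-Baxter operators}, Lett.\ Math.\ Phys.\ {\bf 85} (2008), 91--109.
\end{thebibliography}

\end{document}
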